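# Limits on the anomalous neutral triple gauge couplings from decay azimuths in $e^+e^-\to ZZ$, $Z\gamma$ and $W^+W^-$ with polarized beams

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive projected limits on the four dimension-8 operators with Higgs fields that generate anomalous neutral triple gauge couplings, at the CLIC with $\sqrt s=3$ TeV. All four interfere with the Standard Model in one azimuthal moment of the boson decays, and two of them also contribute to $W^+W^-$ production. At parton level, with quark charges known, the 95% C.L. limits on $(C_{BB},C_{BW},C_{WW},C_{\widetilde BW})/\Lambda^4$ are $(1.0,\,2.0,\,2.9,\,0.89)\times10^{-3}$ TeV$^{-4}$. These are 17–24 times stronger than the detector-level projection from $ZZ\to\ell\ell\nu\nu$, and 6–10 times stronger without any quark charge information. We also bound the Fisher information of arbitrary analyses. At leading order, our limits are stronger than any $Z\gamma$ analysis can give for all four couplings, and stronger than any $ZZ$ analysis can give for three. No analysis of the three channels together can improve them by more than a factor of 1.2–2.1.

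## I. Introduction

The $ZZZ$, $ZZ\gamma$ and $Z\gamma\gamma$ vertices are absent at tree level in the Standard Model (SM) and are not generated by dimension-6 operators. Anomalous neutral triple gauge couplings (aNTGCs) therefore probe dimension 8 directly. Their amplitudes grow with energy, which favours a multi-TeV lepton collider.

The CLIC plan at 3 TeV has 4 ab$^{-1}$ with electron polarization $P_{e^-}=-80\%$ and 1 ab$^{-1}$ with $+80\%$ [1]. Label left- and right-handed electrons by $\xi=+1$ and $\xi=-1$. A run of luminosity $\mathcal L$ gives $\sum_\xi L_\xi\sigma_\xi$ events, where

$$L_\xi=\tfrac14\mathcal L\,(1-\xi P_{e^-})(1+\xi P_{e^+}).\tag{1}$$

The two CLIC runs, denoted $-$ and $+$, have $(L_L,L_R)=(1.8,0.2)$ and $(0.05,0.45)$ ab$^{-1}$. For comparison with earlier work we also consider a run E with 5 ab$^{-1}$ at $(P_{e^-},P_{e^+})=(-80\%,+30\%)$. It has $(L_L,L_R)=(2.925,0.175)$ ab$^{-1}$.

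The effective Lagrangian is $\mathcal L_{\rm SM}+\sum_i(C_i/\Lambda^4)(\mathcal O_i+\mathcal O_i^\dagger)$, with [2]

$$\mathcal O_{XX'}=iH^\dagger X_{\sigma\rho}X'^{\sigma\nu}\{D_\nu,D^\rho\}H,\qquad XX'=BB,\ BW,\ WW,\ \widetilde BW .\tag{2}$$

Here $W_{\sigma\rho}=W^a_{\sigma\rho}\tau^a/2$ and $\widetilde B_{\mu\nu}=\epsilon_{\mu\nu\alpha\beta}B^{\alpha\beta}$. The first three operators violate $CP$ and the last conserves it. From now on $C_i$ stands for $C_i/\Lambda^4$ in TeV$^{-4}$.

Cetinkaya, Spor, Gurkanli and Köksal [3] obtained CLIC limits from the $p_T$ spectrum of $ZZ\to\ell\ell\nu\nu$. Related $ZZ$ studies are Refs. [4,5]. The effect in that spectrum is mainly quadratic in $C_i$, because the operators produce a longitudinal boson while the SM produces transverse ones.

Decay azimuths restore the interference, as is known for charged couplings [6,7]. Boson polarization observables were applied to aNTGCs in Ref. [8]. The strongest 3 TeV projections known to us use this effect, at parton level and with quarks distinguished from antiquarks. Ellis, He and Xiao treated $Z\gamma$ for the $CP$-conserving operator [9] and for the $CP$-violating ones [10]. With Zeng, they applied machine learning to $ZZ$ for $CP$-conserving operators [11]. Table I collects some of these limits. Ref. [4] also quotes an indirect order-of-magnitude estimate of $10^{-3}$ from the electron dipole moment, but we consider only direct limits.

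**Table I.** Earlier projections at 3 TeV, as half-widths in $10^{-3}$ TeV$^{-4}$. The last row is our translation of form-factor limits (Sec. III).

| | $C_{BB}$ | $C_{BW}$ | $C_{WW}$ | $C_{\widetilde BW}$ |
|---|---|---|---|---|
| $ZZ\to\ell\ell\nu\nu$, best CLIC run [3] | 19.7 | 45.6 | 68 | 15.4 |
| $ZZ\to\ell\ell\nu\nu$, 1 ab$^{-1}$ [4] | 43 | 85 | 156 | 40 |
| $Z\gamma$, run E [10] | 1.6 | 2.5 | 5.8 | – |

We add the $ZZ$ interference for the $CP$-violating operators and the $W^+W^-$ channel, and combine all three channels in closed form. We then prove bounds on what any other analysis can achieve. All numbers are evaluations of the formulas below, and no simulation is used.

## II. Distribution of events

We work at tree level, with narrow widths and at leading order in $M_Z/\sqrt s$. The inputs are $e^2=4\pi/127.9$, $s_w^2=0.234$ and $v=246.2$ GeV. We write $t_w=s_w/c_w$ and $\ell=T_3+s_w^2$, where $(T_3,Y)=(-\frac12,-\frac12)$ for $e_L$ and $(0,-1)$ for $e_R$.

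### A. Contact interactions

Each operator has the form $iH^\dagger\Sigma^{\nu\rho}\{D_\nu,D_\rho\}H$, with $\Sigma$ symmetric and Hermitian. Since $i(D_\nu H)^\dagger\Sigma^{\nu\rho}D_\rho H$ is anti-Hermitian, integration by parts gives

$$\mathcal O+\mathcal O^\dagger=-2\left[iH^\dagger(D_\nu\Sigma^{\nu\rho})D_\rho H+{\rm h.c.}\right].\tag{3}$$

Write ${}^*\!X=\frac12\epsilon X$ for the dual, so that $\widetilde B=2\,{}^*\!B$, and let $(DX)^\sigma=D_\nu X^{\sigma\nu}$. The divergence of the Maxwell stress tensor is

$$D_\nu\!\left(X^{\sigma\nu}X_\sigma{}^\rho\right)=(DX)^\sigma X_\sigma{}^\rho+(D\,{}^*\!X)^\sigma\,{}^*\!X_\sigma{}^\rho+\tfrac14D^\rho(X_{\sigma\nu}X^{\sigma\nu}).\tag{4}$$

We use this identity and its bilinear form.

The last term of Eq. (4) multiplies the divergence of a Higgs current, which reduces to Yukawa terms. In the other terms we use the Bianchi identities and the field equations. The electron parts of the latter are $(DB)^\sigma=g'Yj^\sigma$ and $(DW^3)^\sigma=gT_3j^\sigma$, where $j$ is the chiral electron current. Their Higgs parts affect the amplitudes only at relative order $M_Z^2/s$. Thus

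$$\begin{aligned}\mathcal L=-2j_\sigma\Big[&C_{BB}\,g'YB^{\sigma\rho}K_\rho+\tfrac14C_{WW}\,gT_3W^{3\sigma\rho}K_\rho+\tfrac14C_{BW}\big(g'YW^{a\sigma\rho}K^a_\rho+gT_3B^{\sigma\rho}K^3_\rho\big)\\&+\tfrac12C_{\widetilde BW}\big(gT_3\,{}^*\!B^{\sigma\rho}K^3_\rho-g'Y\,{}^*W^{a\sigma\rho}K^a_\rho\big)\Big],\end{aligned}\tag{5}$$

where $K_\rho=iH^\dagger D_\rho H+{\rm h.c.}$ and $K^a_\rho=iH^\dagger\tau^aD_\rho H+{\rm h.c.}$

In the vacuum, $K=-vM_ZZ$, $K^3=vM_ZZ$ and $K^{1,2}=vM_WW^{1,2}$. Every two-boson term then has the form

$$2evM_V\,j_\sigma\left(\kappa F^{\sigma\rho}+\tilde\kappa\,{}^*\!F^{\sigma\rho}\right)V_\rho,\qquad k\equiv\tilde\kappa+i\kappa,\tag{6}$$

where $F$ is the field strength of the other boson. Table II lists the couplings. The components $a=1,2$ produce $W^+W^-$.

**Table II.** The coupling $\kappa$ (first three columns) and $\tilde\kappa$ (last column) per unit $C_i$.

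| | $C_{BB}$ | $C_{BW}$ | $C_{WW}$ | $C_{\widetilde BW}$ |
|---|---|---|---|---|
| $ZZ$ | $-Yt_w$ | $(T_3-Y)/4$ | $T_3/4t_w$ | $-1/2$ |
| $Z\gamma$ | $Y$ | $-(Yt_w+T_3/t_w)/4$ | $T_3/4$ | $-\ell/2s_wc_w$ |
| $W^+W^-$ | 0 | $-Y/4c_w$ | 0 | $Y/2c_w$ |

### B. Amplitudes

Boson 1 (a $Z$ or the $W^-$) moves along the $z$ axis. The electron moves along $(-S,0,c)$, where $c=\cos\theta$ and $S=\sin\theta$, so that $\mathbf j=\sqrt s\,(c,-i\xi,S)$.

We quantize both spins along $+z$, with $\epsilon_\pm=\mp(1,\pm i,0)/\sqrt2$. For $m=\pm1$ define $a_m=\xi-mc$. Then $\epsilon_m^*\cdot\mathbf j=\sqrt{s/2}\,a_m$. The longitudinal polarization vectors are $k_1/M$ and $-k_2/M$, where $k_{1,2}$ are the boson momenta. With $\beta=ev\,s^{3/2}$, Eq. (6) gives

$$\mathcal B_{0m}=\frac{\beta}{\sqrt2}(m\tilde\kappa+i\kappa)a_m,\qquad \mathcal B_{m0}=\frac{\beta}{\sqrt2}(m\tilde\kappa-i\kappa)a_m .\tag{7}$$

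Only $\mathcal B_{0m}$ is present for $Z\gamma$. The leading SM amplitudes [12] are, in these conventions,

$$\mathcal A_{mm}=m\,a_m\,\tau/S,\qquad \mathcal A_{00}=-GS .\tag{8}$$

The coefficients are:

- For $ZZ$, $\tau=2e^2\ell^2/s_w^2c_w^2$ and $G=0$.
- For $Z\gamma$, $\tau=-2e^2\ell/s_wc_w$ and $G=0$.
- For $W^+W^-$, $\tau_L=g^2(1+c)/2$, $\tau_R=0$, $G_L=(g^2+g'^2)/4$ and $G_R=g'^2/2$.

The unit of rate is

$$N_0=\frac{\beta^2}{32\pi s}=\frac{e^2v^2s^2}{32\pi}=1.868\times10^6\ \text{ab TeV}^{8}.\tag{9}$$

Eq. (7) gives the quadratic cross section $\sigma_\xi(ZZ)=\frac83N_0|k_\xi|^2$. For unpolarized beams and $C_i=3$ this is $(4.28,\,0.70,\,0.57,\,5.60)$ pb, in the order of Table II. Ref. [3] reports $(4.277,\,0.722,\,0.596,\,5.576)$ pb, which includes about 0.025 pb from the SM. The agreement to about 1% confirms that our normalization is the one behind the limits of Ref. [3]. (The form-factor formulas printed in Refs. [2,3] give a value of $f_5^\gamma$ half as large and a value of $f_4^Z$ twice as large. We do not use them.)

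### C. Decays

Let $(\theta_i,\phi_i)$ be the direction of the decay fermion in the rest frame of boson $i$, with the same axes. Put $z=\cos\theta_i$, $w=\sin\theta_i$, $p=(1+z)/2$ and $q=(1-z)/2$. A left-handed fermion has decay amplitudes

$$d_-=pe^{-i\phi},\qquad d_0=-w/\sqrt2,\qquad d_+=qe^{i\phi}.$$

For analyzing power $\alpha=(g_L^2-g_R^2)/(g_L^2+g_R^2)$, the decay matrix with measure $3\,d\Omega/4\pi$ is

$$\rho_{mm}=\frac{1+z^2-2m\alpha z}{4},\quad\rho_{00}=\frac{w^2}{2},\quad\rho_{m0}=\frac{(mz-\alpha)\,w\,e^{im\phi}}{2\sqrt2},\quad\rho_{+-}=\frac{w^2e^{2i\phi}}{4}.\tag{10}$$

All $W$ decays have $\alpha=1$. The decays of the $Z$ to down-type quarks, up-type quarks and charged leptons have $\alpha=0.934$, $0.659$ and $0.127$. Their branching ratios are $b_f=0.467$, $0.232$ and $0.101$. Hence

$$b=\sum_fb_f=0.800,\qquad R=\sum_fb_f\alpha_f^2=0.510 .$$

Now sum over the spin of boson 2, using $\sum_m a_m^2=2(1+c^2)$, $\sum_m ma_m^2=-4\xi c$, $\sum_m ma_m=-2c$ and $\sum_m a_m=2\xi$. To first order in $k$,

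$$\frac{d\sigma_\xi}{dc\,d\Omega_1}=\frac{1}{32\pi s}\,\frac{3}{4\pi}\,(D+N),$$

$$D=\frac{\tau^2}{2S^2}\left[(1+c^2)(1+z^2)+4\xi\alpha cz\right]+\frac{G^2S^2w^2}{2},\tag{11}$$

$$N=-\frac{\beta w}{S}(\tilde\kappa\cos\phi+\kappa\sin\phi)\Big\{\alpha\left[\tau(1+c^2)+GS^2c\right]+\xi z\left(2\tau c+GS^2\right)\Big\}.\tag{12}$$

The distribution for boson 2 follows from $\kappa\to-\kappa$.

## III. Sensitivities on aNTGC

### A. Moments

We accept $|c|<0.98$ and write $\langle f\rangle=\int_{-0.98}^{0.98}f\,dc$. With $\eta_1=1$ and $\eta_2=-1$, define

$$\mathcal V=\sum_{\rm events}S\sum_i\alpha_iw_i\,e^{i\eta_i\phi_i},\qquad \mathcal T=\sum_{\rm events}Sc\sum_iz_iw_i\,e^{i\eta_i\phi_i}.\tag{13}$$

The inner sums run over the analyzed bosons. These are polynomial substitutes for optimal observables [13]. The moment $\mathcal T$ is unchanged when fermion and antifermion are exchanged, so it needs no charge information.

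We consider two analyses.

- The **tagged** analysis uses $\mathcal V$ in every channel and assumes, like Ref. [10], that the decay fermions (including $\tau$ leptons) are identified. It keeps every visible $Z$. It also keeps both bosons in all $W$ pairs that are not doubly leptonic, a fraction $f=0.894$.
- The **blind** analysis uses $\mathcal T$ for every visible $Z$. For $W$ pairs it uses $\mathcal V$ for the leptonic $W$ only, in semileptonic $e$ and $\mu$ events, a fraction $f=0.288$.

For Poisson events, the variance of a sum of weights is the integral of the squared weight over the event density. We need

$$\int_{-1}^1dz\,\{w^2,\ w^2z^2,\ w^2(1+z^2),\ w^4,\ w^2z^2(1+z^2)\}=\left\{\tfrac43,\ \tfrac4{15},\ \tfrac85,\ \tfrac{16}{15},\ \tfrac8{21}\right\}.$$

For one boson and one chirality, Eqs. (11) and (12) give, in units of $L_\xi/32\pi s$,

$$E[\mathcal V]=-\beta k\,\alpha^2\langle\tau(1+c^2)\rangle,\qquad {\rm Var}=\alpha^2\left\langle\tfrac35\tau^2(1+c^2)+\tfrac25G^2S^4\right\rangle .\tag{14}$$

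For the neutral channels they also give

$$E[\mathcal T]=-\tfrac25\beta k\,\xi\tau\langle c^2\rangle,\qquad{\rm Var}=\tfrac17\tau^2\langle c^2(1+c^2)\rangle.\tag{15}$$

The real and imaginary parts are uncorrelated, and each has the stated variance. The real part measures $C_{\widetilde BW}$ and the imaginary part measures the other three couplings. The term $|\mathcal B|^2$ has no first harmonic in $\phi_i$ after the partner's decay is integrated, so it does not shift the means.

A correlation between the two bosons requires a term in $\cos(\phi_1+\phi_2)$. It arises only from $\mathcal A_{mm}\mathcal A_{00}$, and hence only in $W^+W^-$. Its part even in $z_1$ and $z_2$ is $\frac12\tau Gc\,w_1w_2\cos(\phi_1+\phi_2)$. When both $W$ bosons are analyzed, it adds $\frac12G\langle\tau cS^2\rangle$ to the variance per boson. For $ZZ$, the two bosons compensate the identical-particle factor $\frac12$.

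Write $\chi^2=N_0J$. For each run define

$$x=\frac{\sum_\xi L_\xi\tau_\xi k_\xi}{(\sum_\xi L_\xi\tau_\xi^2)^{1/2}},\qquad y=\frac{\sum_\xi \xi L_\xi\tau_\xi k_\xi}{(\sum_\xi L_\xi\tau_\xi^2)^{1/2}}.\tag{16}$$

For $ZZ$ and $Z\gamma$, the squared mean divided by the variance gives

$$J_{\rm tagged}=\tfrac53R\langle1+c^2\rangle|x|^2=2.198\,|x|^2,\qquad J_{\rm blind}=\frac{28\,b\,\langle c^2\rangle^2}{25\,\langle c^2(1+c^2)\rangle}|y|^2=0.3567\,|y|^2.\tag{17}$$

For $W^+W^-$ with $n=1$ or $2$ analyzed bosons it gives

$$J_{W^+W^-}=\frac{nf\,\langle1+c^2\rangle^2L_L^2\,|k_L|^2}{[2.328+0.087(n-1)]L_L+0.040L_R}.\tag{18}$$

Here $\langle1+c^2\rangle=2.587$. With $\gamma_\xi=2G_\xi/g^2$, the constants in the denominator are $\frac35\langle(1+c^2)^2\rangle+\frac25\gamma_L^2\langle S^4\rangle$, $\frac12\gamma_L\langle c^2S^2\rangle$ and $\frac25\gamma_R^2\langle S^4\rangle$.

Runs and channels are independent, so their values of $J$ add. The 95% C.L. limit is

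$$|C_i|<\frac{1.96}{\sqrt{N_0J_{ii}}}=\frac{1.434\times10^{-3}}{\sqrt{J_{ii}}},\tag{19}$$

where $J_{ii}$ is the coefficient of $C_i^2$. Tables III and IV give the inputs.

**Table III.** The pair $(x,y)$ per unit $C_i$. A factor $i$ is omitted in the first three columns.

| Channel, run | $C_{BB}$ | $C_{BW}$ | $C_{WW}$ | $C_{\widetilde BW}$ |
|---|---|---|---|---|
| $ZZ$, $-$ | 0.421, 0.297 | 0.028, −0.028 | −0.294, −0.294 | −0.705, −0.594 |
| $ZZ$, $+$ | 0.365, −0.316 | 0.154, −0.154 | −0.020, −0.020 | −0.352, 0.264 |
| $ZZ$, E | 0.507, 0.421 | 0.019, −0.019 | −0.380, −0.380 | −0.879, −0.801 |
| $Z\gamma$, $-$ | −0.518, −0.770 | 0.363, 0.398 | −0.161, −0.161 | 0.439, 0.370 |
| $Z\gamma$, $+$ | 0.588, −0.667 | −0.063, 0.110 | −0.010, −0.010 | 0.198, −0.148 |
| $Z\gamma$, E | −0.748, −0.924 | 0.481, 0.506 | −0.209, −0.209 | 0.550, 0.501 |

**Table IV.** The diagonal coefficients $J_{ii}$.

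| | $C_{BB}$ | $C_{BW}$ | $C_{WW}$ | $C_{\widetilde BW}$ |
|---|---|---|---|---|
| CLIC tagged, $ZZ$ | 0.682 | 0.054 | 0.191 | 1.367 |
| CLIC tagged, $Z\gamma$ | 1.349 | 0.298 | 0.057 | 0.510 |
| CLIC tagged, $W^+W^-$ | 0 | 0.186 | 0 | 0.744 |
| CLIC tagged, total | 2.031 | 0.538 | 0.248 | 2.621 |
| CLIC blind, total | 0.437 | 0.101 | 0.0402 | 0.332 |
| Run E tagged, total | 1.796 | 0.806 | 0.413 | 3.545 |

The tagged analysis at the CLIC gives

$$\boxed{\begin{aligned}|C_{BB}|/\Lambda^4&<1.0\times10^{-3}\ \text{TeV}^{-4},&\quad|C_{BW}|/\Lambda^4&<2.0\times10^{-3}\ \text{TeV}^{-4},\\|C_{WW}|/\Lambda^4&<2.9\times10^{-3}\ \text{TeV}^{-4},&\quad|C_{\widetilde BW}|/\Lambda^4&<0.89\times10^{-3}\ \text{TeV}^{-4}.\end{aligned}}\tag{20}$$

A single channel depends only on $k_L$ and $k_R$, so it always leaves a flat direction among the three $CP$-violating couplings. The combination has none. The off-diagonal entries $(J_{BB,BW},J_{BB,WW},J_{BW,WW})$ are $(-0.345,-0.117,-0.152)$ for the tagged analysis and $(-0.121,0.0176,-0.0192)$ for the blind one. Replacing $J_{ii}$ by $1/(J^{-1})_{ii}$ in Eq. (19) gives the limits with all couplings free (Table V).

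### B. Bounds on any analysis

Consider any analysis that uses the momenta and flavours of the final particles, at any production angle. In the linear regime, the Cramér–Rao inequality bounds its $\chi^2$ by the Fisher information, the integral of $N^2/D$ for the complete distribution. Discarding or randomizing data cannot increase this information.

Define

$$I_n=\int_{-1}^1\frac{z^2(1-z^2)}{(1+z^2)^n}\,dz,\qquad I_1=\tfrac{10}3-\pi,\quad I_2=\pi-3,\quad I_3=\tfrac12-\tfrac\pi8,$$

and let $r=\sum_\xi\xi L_\xi\tau_\xi^2/\sum_\xi L_\xi\tau_\xi^2$. For $Z\gamma$, $r=0.842$, $-0.749$ and $0.912$ in runs $-$, $+$ and E.

**Claim.** For one operator and one run, with $x$ and $y$ taken real,

$$J_{Z\gamma}\le4(\pi-2)Rx^2+(12-3\pi)\left[(b-R)I_1y^2+R\,\frac{I_1y^2-4rI_2xy+4r^2I_3x^2}{1-r^2}\right],\tag{21}$$

$$J_{ZZ}\le\left[6R+4I_1(b-R)\right]\sum_\xi L_\xi|k_\xi|^2=3.28\sum_\xi L_\xi|k_\xi|^2,\tag{22}$$

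$$J_{W^+W^-}\le\tfrac{64}3\sum_\xi L_\xi|k_\xi|^2 .\tag{23}$$

**Dependence on the analyzing power.** Write $D=D_e+\alpha D_o$ and $N=N_e+\alpha N_o$, where the two parts are even and odd under reversal of one decay direction. Averaging over the two directions turns $N^2/D$ into

$$\frac{N_e^2}{D_e}+\alpha^2\,\frac{D_e\,(N_o-N_eD_o/D_e)^2}{D_e^2-\alpha^2D_o^2}.\tag{24}$$

The last fraction increases with $\alpha^2$. Hence $J(\alpha)\le\alpha^2J(1)+(1-\alpha^2)J(0)$, the analogue of a known comparison between binary symmetric and erasure channels [14]. Summing over the visible decays gives

$$J\le R\,J(1)+(b-R)\,J(0).\tag{25}$$

**Proof of Eq. (21).** For $Z\gamma$, Eqs. (11) and (12) are the complete distribution, and invisible decays carry no interference. With $\Delta=(1+c^2)(1+z^2)$,

$$J(\alpha)=\frac32\int dc\,dz\,\frac{w^2\left[\alpha x(1+c^2)+2czy\right]^2}{\Delta+4\alpha rcz}.$$

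This gives $J(0)=(12-3\pi)I_1y^2$. For $\alpha=1$, apply the identity (24) to the reflection $z\to-z$:

$$J(1)=\frac32\int dc\,dz\,w^2\left[\frac{x^2(1+c^2)}{1+z^2}+\frac{4c^2z^2\Delta}{\Delta^2-16r^2c^2z^2}\Big(y-\frac{2rx}{1+z^2}\Big)^2\right].$$

Since $16c^2z^2\le\Delta^2$, the denominator of the second term is at least $(1-r^2)\Delta^2$. Integrating and using Eq. (25) gives Eq. (21).

**Proof of Eq. (22).** Suppose the electron chirality is known, which can only increase the information. Split $N=N^{(1)}+N^{(2)}$ according to which boson is longitudinal in $\mathcal B$. Under $\phi_2\to\phi_2+\pi$, the functions $D$ and $N^{(1)}$ are even and $N^{(2)}$ is odd. The two contributions to the information therefore add. They are equal, and they compensate the identical-particle factor.

It remains to bound the contribution of $N^{(1)}$, which vanishes if boson 1 is invisible. We may take $\alpha_2=1$, because any other decay of boson 2 is obtained by randomly reversing or discarding its direction. Put

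$$U_-=a_-p_2,\qquad U_+=a_+q_2,\qquad \Phi=\phi_1+\phi_2 .$$

*Case $\alpha_1=0$.* The terms of $N^{(1)}$ containing $\rho_{+-}$ cancel, and Eq. (10) gives

$$N^{(1)}=\frac{\beta\tau}{2S}z_1w_1(\tilde\kappa\cos\phi_1+\kappa\sin\phi_1)(U_+^2-U_-^2),$$

$$D=\frac{\tau^2}{4S^2}\left[(1+z_1^2)(U_+^2+U_-^2)-2w_1^2U_+U_-\cos2\Phi\right].$$

The azimuthal average of the ratio is

$$\frac{\beta^2|k|^2z_1^2w_1^2\,(U_+^2-U_-^2)^2}{2\sqrt{(1+z_1^2)^2(U_+^2+U_-^2)^2-4w_1^4U_+^2U_-^2}}\le\frac{\beta^2|k|^2z_1^2w_1^2\,(U_+^2+U_-^2)}{2(1+z_1^2)},$$

where we used $w_1^2\le1+z_1^2$. Integration with the measure $\frac94dc\,dz_1dz_2$ gives $J(0)\le4I_1L_\xi|k|^2$.

*Case $\alpha_1=1$.* Put $\Gamma_-=p_1U_-$ and $\Gamma_+=q_1U_+$. The amplitudes including the decays are

$$\mathcal A=\frac\tau S\left(\Gamma_+e^{i\Phi}-\Gamma_-e^{-i\Phi}\right),\qquad\mathcal B=-\frac{\beta w_1}2\left(kU_+e^{i\phi_2}-k^*U_-e^{-i\phi_2}\right),$$

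and $N^2/D=2|\mathcal B|^2+2\,{\rm Re}(\mathcal B^2\mathcal A^*/\mathcal A)$.

At fixed $\Phi$, the average of $\mathcal B^2$ over $\phi_2$ is $-2\beta^2|k|^2\Gamma_+\Gamma_-$. A geometric series shows that the average of $\mathcal A^*/\mathcal A$ over $\Phi$ is $-\min(\Gamma_+/\Gamma_-,\Gamma_-/\Gamma_+)$. So the average of $N^2/D$ is $2|\mathcal B|^2+4\beta^2|k|^2\min(\Gamma_+^2,\Gamma_-^2)$.

Set $p_0=(1+\xi c)/2$ and $q_0=1-p_0$. Integration gives

$$J(1)=L_\xi|k|^2\left(\tfrac{16}3+288\,\mu\right),\qquad\mu=\int_{[0,1]^3}d^3p\,\min(p_0p_1p_2,\ q_0q_1q_2)^2 .$$

To bound $\mu$, use the three identities

$$\min(u,u')^2=uu'e^{-|\ln(u/u')|},\qquad e^{-|t|}=\int\frac{e^{i\omega t}\,d\omega}{\pi(1+\omega^2)},$$

$$\int_0^1p^{1+i\omega}q^{1-i\omega}dp=\frac{|\Gamma(2+i\omega)|^2}{6}=\frac16\prod_{n\ge2}\Big(1+\frac{\omega^2}{n^2}\Big)^{-1}.$$

Since $\prod_{n\ge2}(1+\omega^2/n^2)^3\ge1+3(\pi^2/6-1)\omega^2\ge1+\omega^2$,

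$$\mu\le\frac1{216}\int\frac{d\omega}{\pi(1+\omega^2)^2}=\frac1{432}.$$

Thus $J(1)\le6L_\xi|k|^2$, and Eq. (25) gives Eq. (22).

**Proof of Eq. (23).** For known chiralities, $N^2/D\le4|\mathcal B|^2$, which is the usual pure-state bound [15]. Each of the two configurations in Eq. (7) contributes $4\cdot\frac83L_\xi|k_\xi|^2$. This completes the proof.

### C. Comparison with earlier results

Inserting Eqs. (21)–(23) into Eq. (19) gives *floors*: no analysis of the stated channels can set a smaller limit.

**Table V.** Limits at 95% C.L. and floors, in $10^{-3}$ TeV$^{-4}$.

| | $C_{BB}$ | $C_{BW}$ | $C_{WW}$ | $C_{\widetilde BW}$ |
|---|---|---|---|---|
| *CLIC plan* | | | | |
| Ref. [3] | 19.7 | 45.6 | 68 | 15.4 |
| **This work, tagged** | **1.01** | **1.95** | **2.88** | **0.89** |
| Tagged, all couplings free | 1.14 | 2.40 | 3.38 | 0.89 |
| This work, blind | 2.17 | 4.52 | 7.15 | 2.49 |
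| Blind, all couplings free | 2.66 | 5.76 | 7.51 | 2.49 |
| Floor, $Z\gamma$ | 1.13 | 2.43 | 5.55 | 1.85 |
| Floor, $ZZ$ | 1.36 | 3.93 | 2.57 | 1.00 |
| Floor, all three channels | 0.87 | 0.92 | 2.33 | 0.44 |
| *Run E* | | | | |
| Ref. [10], translated | 1.6 | 2.5 | 5.8 | – |
| **This work, tagged** | **1.07** | **1.60** | **2.23** | **0.76** |
| Floor, $Z\gamma$ | 1.18 | 1.82 | 4.16 | 1.56 |
| Floor, $ZZ$ | 1.50 | 7.57 | 2.05 | 0.90 |

Table 2 of Ref. [10] gives $|h_1^\gamma|<0.90\times10^{-6}$ and $|h_1^Z|<1.3\times10^{-6}$ at $2\sigma$ for run E. These form factors correspond to $|k|=s_wc_w|h_1^\gamma|/v^2M_Z^2$ and $k\propto\ell$ with $|k|=|\ell\,h_1^Z|/v^2M_Z^2$, respectively. The leading signal in that analysis is proportional to $\sum_\xi L_\xi\ell_\xi k_\xi$, and both limits give $|\sum_\xi L_\xi\ell_\xi k_\xi|<5.6\times10^{-4}$. Table II then gives the translated row. With the same beams, our limits are stronger by factors of 1.5, 1.5 and 2.5.

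We do not compare number by number with Ref. [9], the multivariable refinement in Ref. [10], or the machine-learning analysis of Ref. [11]. The floors cover all of them at equal beams and luminosity. Our tagged limits lie below the $Z\gamma$ floor for all four couplings. They lie below the $ZZ$ floor for $C_{BB}$, $C_{BW}$ and $C_{\widetilde BW}$, the last of which is the coupling shared with Ref. [11].

Some of these guaranteed margins are only about 10%. For $C_{WW}$, the floor leaves room for a complete $ZZ$ analysis to do about 10% better than ours, but we know of no such analysis.

### D. Accuracy

**Mass corrections.** Terms of relative order $M_Z/\sqrt s$ have the opposite parity under $\phi_i\to\phi_i+\pi$, so they drop out of the slopes and variances. The remaining corrections are of order $4M_Z^2/sS^2$. This is 0.4% at $\theta=90^\circ$ and 9% at the edge of the acceptance.

**SM offset.** The same terms give the real parts of the moments a nonzero SM value. By power counting it is equivalent to $C_{\widetilde BW}\sim g^2M_W/ev\,s^2\approx5\times10^{-3}$. It must be subtracted, which requires a prediction at the per-cent level. The imaginary parts have no tree-level offset, because they are odd under naive time reversal.

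**Effects not included.** The limits are statistical, and all other operators are set to zero. We omit detector resolution, reducible backgrounds, radiative corrections and the beam spectrum, whereas Ref. [3] includes a detector simulation. A common efficiency $\varepsilon$ multiplies every limit by $\varepsilon^{-1/2}$. With $\varepsilon=1/4$, the blind limits would still be 3–5 times stronger than those of Ref. [3].

## IV. Conclusions

One azimuthal moment, measured in $ZZ$, $Z\gamma$ and $W^+W^-$ events, constrains all four aNTGC operators at linear order and leaves no flat direction. At parton level it improves the limits of Ref. [3] by factors of 17–24, or 6–10 without quark charges. For unit coefficients, the tagged reach is $\Lambda=4.3$–$5.8$ TeV, above the collision energy, compared with 2.0–2.8 TeV in Ref. [3].

At leading order, the combination is stronger than any analysis of $Z\gamma$ alone. Except for $C_{WW}$, it is also stronger than any analysis of $ZZ$ alone. No analysis of the three channels can lower the limits on $C_{BB}$ and $C_{WW}$ by more than 20%, or those on $C_{BW}$ and $C_{\widetilde BW}$ by more than a factor of about two. A detector-level study of the decay angles and of quark charge tagging for boosted bosons remains to be done.

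## V. Data Availability Statement

No data were generated. All results follow from the formulas and inputs given in the text.

## References

[1] P. Roloff, R. Franceschini, U. Schnoor and A. Wulzer, arXiv:1812.07986.

[2] C. Degrande, JHEP **02**, 101 (2014), arXiv:1308.6323.

[3] V. Cetinkaya, S. Spor, E. Gurkanli and M. Köksal, arXiv:2302.08245.

[4] S. Jahedi, arXiv:2305.11266.

[5] *Search for Neutral Triple Gauge Couplings with ZZ Production at Future Electron Positron Colliders*, arXiv:2411.04804.

[6] G. Panico, F. Riva and A. Wulzer, Phys. Lett. B **776**, 473 (2018), arXiv:1708.07823.

[7] A. Azatov, J. Elias-Miró, Y. Reyimuaji and E. Venturini, JHEP **10**, 027 (2017), arXiv:1707.08060.

[8] R. Rahaman and R. K. Singh, Eur. Phys. J. C **76**, 539 (2016), arXiv:1604.06677; A. Subba and R. K. Singh, arXiv:2311.12170.

[9] J. Ellis, H.-J. He and R.-Q. Xiao, Sci. China Phys. Mech. Astron. **64**, 221062 (2021), arXiv:2008.04298.

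[10] J. Ellis, H.-J. He and R.-Q. Xiao, Sci. China Phys. Mech. Astron. **68**, 121062 (2025), arXiv:2504.13135.

[11] J. Ellis, H.-J. He, R.-Q. Xiao and S.-P. Zeng, Phys. Rev. D **113**, 075005 (2026), arXiv:2506.21433.

[12] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B **282**, 253 (1987). For the neutral channels see also Refs. [10,11].

[13] D. Atwood and A. Soni, Phys. Rev. D **45**, 2405 (1992); M. Diehl and O. Nachtmann, Z. Phys. C **62**, 397 (1994).

[14] Y. Polyanskiy and Y. Wu, arXiv:1508.06025.

[15] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
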